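# Variance Components from First-Order Survey Weights: Exponentially Accurate Pair Weights and a Logarithmic Sample-Size Threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Variance components describe pairs of units, but survey files rarely report joint inclusion probabilities. Under informative sampling, first-order weights do not in general identify them. We determine how much is lost when the sampling scheme is a standard one. For Sampford sampling of $n$ units per group, we give closed-form pair weights that use only the probabilities of the sampled units. Their bias is at most $\bar p^{\,n-1}$, where $\bar p$ bounds the inclusion probabilities. Exponential bounds also hold for maximum entropy, rejective, and Pareto sampling when $\bar p$ is small. The resulting pseudo-posterior gives calibrated intervals for fixed effects and hyperparameters from $J$ groups, with $n$ only of order $\log J$. This order is necessary. For the logistic random-intercept model under Sampford or rejective sampling with fraction $f$, the minimax error is of order $J^{-1/2}+\{\Theta(f)\}^{n-1}$. We also obtain a nonnegative Horvitz–Thompson variance estimator with exponentially small relative bias and no joint probabilities.

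**Keywords:** hierarchical model; informative sampling; joint inclusion probability; minimax rate; pseudo-posterior

## 1. Introduction

Hierarchical models are often fitted to survey data to learn how much schools, firms, or states differ. The answer is a variance component. It describes the dependence between two units of one group, so design-based estimation calls for the probability that both were sampled. A survey file usually gives one weight per sampled unit. It omits the joint probabilities and the unsampled units needed to compute them.

Lee, Williams, and Savitsky (2026) diagnose which credible intervals of a weighted pseudo-posterior need a design correction. Their diagnostic excludes hyperparameters, and they single out hyperparameter uncertainty under informative sampling as the main open problem.

The available methods each need something more than the weights. Stagewise weighting needs large within-group samples (Pfeffermann et al., 1998; Rabe-Hesketh & Skrondal, 2006) or a balance condition (Savitsky & Williams, 2022). Pairwise likelihood works with small samples but needs joint probabilities (Rao et al., 2013; Yi et al., 2016). So do its Bayesian versions (Williams & Savitsky, 2018; Thompson et al., 2022). Slud (2020) constructed informative designs under which first-order weights do not identify the parameters at all.

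An analyst usually knows one further fact: the name of the sampling scheme. Rao et al. (2013) suggested approximating the joint probabilities and left the accuracy of this step open. Lumley and Huang (2023) use the approximation of Hájek (1964). Under rejective sampling with probabilities bounded away from one, its relative error is $O(n^{-2})$ (Boistard et al., 2012). An error of that order is negligible with $J$ groups only if $n\gg J^{1/4}$.

We show that the name of the scheme is worth far more. We construct pair weights with exponentially small bias (Theorems 1 and 2) and use them to obtain calibrated intervals for hyperparameters (Theorem 3). No model for the weights is needed, and selection may depend arbitrarily on the responses and random effects.

We then show that no method can do essentially better (Theorem 4). In the logistic model under Sampford sampling, the variance component remains unidentified, but only to an exponentially small extent. At a fixed sampling fraction, root-$J$ estimation becomes possible when $n$ reaches order $\log J$.

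Section 2 defines the model and the designs. Section 3 states the results, and Section 4 discusses their limits. The Supplement contains complete proofs.

## 2. Setup: Model, Designs, and Pair Weights

### 2.1 The model and the observed data

Group $j=1,\dots,J$ has a random effect $\theta_j$ and $N_j$ records $z_l=(x_l,y_l)$, exchangeable given $\theta_j$. The size $N_j$ is independent of the random effect and the sequence of records. The parameter $\psi$ collects fixed effects and hyperparameters. Let $\ell_\psi(z,z')$ be the log-density of two responses from one group, given their covariates, with $\theta_j$ integrated out.

Within a group $U$, an unknown *mechanism* assigns probabilities $p_l\in(0,1)$ whose sum is an integer $n\ge2$. It may be random and may use $\theta_j$ and all records. A known *scheme* then draws a sample $S$ of size $n$. The analyst sees $N_j$ and $(z_l,p_l)$ for $l\in S$.

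Write $q_l=1-p_l$ and $r_l=p_l/q_l$. For a set $s$, put $r^s=\prod_{l\in s}r_l$ and $q(s)=\sum_{l\in s}q_l$. Let $\bar p$ be a known upper bound on the $p_l$.

### 2.2 Four sampling schemes

- **Sampford** (Sampford, 1967). The sample $s$ has probability $Q(s)=r^sq(s)/Z$, where $Z$ normalizes.
- **Rejective** (Hájek, 1964). The probability is proportional to $r^s$.
- **Maximum entropy** (Chen et al., 1994). This is the unique design proportional to $\lambda^s$, for some positive $\lambda$, with inclusion probabilities $p_l$.
- **Pareto** (Rosén, 1997). The sample consists of the $n$ smallest values of $X_l/r_l$, where the $X_l$ are independent with distribution function $x/(1+x)$.

Sampford's theorem states that his design has inclusion probabilities exactly $p_l$. For rejective and Pareto sampling, the $p_l$ are the nominal probabilities used to form the weights.

**Definition 1 (Pair weights).** *Pair weights* are numbers $w_{ik}=h_{ik}/(p_ip_k)$, for distinct $i,k\in S$, computed from $(p_l)_{l\in S}$ alone. They have *bias at most $b$* if
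$$\bigl|\,\mathrm E[\,1\{i,k\in S\}\,w_{ik}\,]-1\,\bigr|\le b$$
for every pair in every population with $\max_l p_l\le\bar p$.

A pair weight need not be close to the reciprocal of the joint probability $\pi_{ik}$. It needs to be correct only on average over the other $n-2$ sampled units. This freedom makes exponential accuracy possible.

## 3. The Pair-Weight Framework

### 3.1 A closed form for Sampford sampling

For a set $t$ of units, define
$$H(t)=\int_0^1\prod_{l\in t}(1-xq_l)\,dx .$$
Integrals of this form are familiar from multilinear extensions of games (Owen, 1972). The integrand is a polynomial, so Gaussian quadrature evaluates it exactly.

**Theorem 1 (Sampford pair weights).** *Under Sampford sampling, for any population and any $n\ge2$, the weights*
$$w_{ik}=\frac{1+q_iq_k\,H(S\setminus\{i,k\})}{p_ip_k}\tag{3.1}$$
*satisfy*
$$\mathrm E[\,1\{i,k\in S\}\,w_{ik}\,]=1-\varepsilon_{ik}\Bigl(1-\frac{\pi_{ik}}{p_ip_k}\Bigr),\qquad 0\le\varepsilon_{ik}\le\bar p^{\,n-1}.$$
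*In particular, $1\le h_{ik}\le2$ and the bias is at most $\bar p^{\,n-1}$.*

*Proof sketch.* The unsampled probabilities sum to $q(S)$, which is observed. This turns an average over $n-2$ units into an average over $n-1$ units. The integrand then becomes an exact derivative, and the only error is its boundary term. Full proof: Section S-B.1.

The same identity applies to the classical problem of variance estimation without joint probabilities (Hartley & Rao, 1962; Brewer & Donadio, 2003; Matei & Tillé, 2005).

**Corollary 1 (Variance estimation).** *Let $V$ be the variance of $\sum_{l\in S}y_l/p_l$ under Sampford sampling, and let*
$$\hat V=\sum_{\{i,k\}\subset S}q_iq_k\,H(S\setminus\{i,k\})\Bigl(\frac{y_i}{p_i}-\frac{y_k}{p_k}\Bigr)^2 .$$
*Then $\hat V\ge0$ and $(1-\bar p^{\,n-1})V\le \mathrm E\hat V\le V$ for all values $y_l$.*

Table 1 shows the orders of magnitude in the equal-probability case, where every bias has a closed form. The Hájek weight is $[p_ip_k\{1-q_iq_k/q(S)\}]^{-1}$.

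**Table 1.** Absolute bias of three pair weights when all $p_l=f=0.1$.

| Weight | Exact bias | $n=5$ | $n=10$ | $n=20$ |
|---|---|---|---|---|
| $1/(p_ip_k)$ | $\frac{1-f}{n-f}$ | $0.18$ | $0.091$ | $0.045$ |
| Hájek | $\frac{f(1-f)}{n(n-1)+f(1-f)}$ | $4.5\times10^{-3}$ | $1.0\times10^{-3}$ | $2.4\times10^{-4}$ |
| (3.1) | $f^{n-1}\frac{1-f}{n-f}$ | $1.8\times10^{-5}$ | $9.1\times10^{-11}$ | $4.5\times10^{-21}$ |

### 3.2 Other high-entropy schemes

**Theorem 2 (General pair weights).** *There are absolute constants $C,p_0>0$ with the following property. If $\bar p\le p_0$ and $n\ge2$, each of the other three schemes has pair weights with $1/4\le h_{ik}\le3$. Their bias is at most*

1. *$(C\bar p)^{n-1}$ under rejective and maximum entropy sampling;*
2. *$\{C\bar p\log(1/\bar p)\}^{n-1}$ under Pareto sampling.*

*Proof sketch.* The likelihood ratio to Sampford sampling is, up to a small remainder, a power series in sample and population moments of the probabilities. It is close to one uniformly in $n$. Multiplication by an unknown population moment can be imitated by a bounded operator on functions of the sample. A Neumann series then inverts the likelihood ratio. Full proof: Section S-B.2.

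### 3.3 Calibrated inference for hyperparameters

Let $W_j$ be the first-stage weight of group $j$, set to zero if the group is not sampled. Define
$$L_j(\psi)=W_j\binom{N_j}{2}^{-1}\sum_{\{i,k\}\subset S_j}w_{ik}\,\ell_\psi(z_i,z_k),\qquad L=\sum_jL_j .$$
Algorithm 1 combines this criterion with the draw transformation of Williams and Savitsky (2021).

**Algorithm 1 (Weight–Fit–Correct).**

1. Compute the pair weights in each sampled group.
2. Draw $\psi$ from the density proportional to $e^{L(\psi)}$ times the prior. Let $\hat\Sigma$ be its covariance, and let $\hat\psi$ maximize $L$.
3. Evaluate $\hat\Omega=(\nabla^2L)^{-1}\bigl(\sum_j\nabla L_j\nabla L_j^\top\bigr)(\nabla^2L)^{-1}$ at $\hat\psi$. Replace each draw by $\psi^*=\hat\psi+\hat\Omega^{1/2}\hat\Sigma^{-1/2}(\psi-\hat\psi)$.

**Conditions.** The model is fixed. Group sizes and mechanisms may change with $J$.

- **(C1) Model.** The parameter set is compact and convex, with the true value $\psi_0$ in its interior. The function $\ell_\psi$ has three continuous derivatives. It and these derivatives have an envelope with a finite fourth moment. The function $\mathrm E\ell_\psi(z_1,z_2)$ is uniquely maximized at $\psi_0$, with negative definite Hessian $-\mathcal H$. The prior density is continuous and positive.
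- **(C2) Design.** The groups, including their samples, are independent and identically distributed. Each group is selected with probability at least $1/K$, which may depend on its population. Within groups, $p_l\ge n_j/(KN_j)$. The constant $K$ is fixed.
- **(C3) Weights.** The pair weights satisfy $0\le h_{ik}\le3$ and have bias at most $b_J\to0$.

**Theorem 3 (Calibration).** *Under (C1)–(C3), $\hat\psi-\psi_0=O_P(J^{-1/2}+b_J)$. Let $v_J$ be the smallest eigenvalue of $\mathrm{Var}\,\nabla L_1(\psi_0)$, and suppose also that*
$$Jv_J^3\to\infty,\qquad Jb_J^2/v_J\to0.\tag{3.2}$$
*Then the posterior law of $\hat\Omega^{-1/2}(\psi^*-\hat\psi)$ converges to $N(0,I)$ in total variation, in probability. Equal-tailed credible intervals from $\psi^*$, for any fixed nonzero linear combination of the parameters, have asymptotically exact coverage.*

*Proof sketch.* The bias bound holds for each population, so it survives averaging over any mechanism. The usual sandwich and Laplace arguments then apply. Full proof: Section S-B.3.

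Consider Sampford sampling with $n_j=n$ and a fixed $\bar p<1$. If $v_J$ is bounded away from zero, (3.2) holds whenever, for some fixed $\epsilon>0$,
$$n\ \ge\ (1+\epsilon)\,\frac{\log J}{2\log(1/\bar p)} .$$
The same condition suffices if $v_J\ge c/n$ and $n=o(J^{1/3})$. This allows for parameters identified within groups, whose score variance shrinks with $n$.

### 3.4 The minimax rate

We now show that the remaining bias cannot be removed. Consider the logistic model
$$y_l\mid\theta_j\ \overset{\text{iid}}{\sim}\ \mathrm{Bern}\{\mathrm{expit}(\beta_0+\theta_j)\},\qquad\theta_j\sim N(0,\sigma^2),$$
with $(\beta_0,\sigma)\in[-1,1]\times[1/2,2]$. All $J$ independent groups are observed. Each has $N$ units, of which $n$ are sampled. Put $f=n/N$ and allow every mechanism with $f/2\le p_l\le3f/2$. Define
$$\mathcal R=\inf_{\hat\sigma}\ \sup\ \mathrm E|\hat\sigma-\sigma|,$$
where the supremum is over parameters and mechanisms.

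**Theorem 4 (Minimax rate).** *There are absolute constants $c,C>0$ such that, under Sampford or rejective sampling, for all $J\ge1$, $n\ge2$, and $N\ge4n$,*
$$c\bigl\{J^{-1/2}+(cf)^{n-1}\bigr\}\ \le\ \mathcal R\ \le\ C\bigl\{J^{-1/2}+(Cf)^{n-1}\bigr\}.$$
*Under Sampford sampling, $(Cf)^{n-1}$ can be replaced by $(3f/2)^{n-1}$. Under either scheme, the values $\sigma=1$ and $\sigma=1+(cf)^{n-1}$, with suitable mechanisms, give identical laws for the observed data.*

*Proof sketch.* We vary the number of units with high and low probabilities. Once a pair is fixed, the remaining sampled units depend on this number through a polynomial of degree $n-2$. The normalizing constant has higher degree. A finite difference therefore hides a change in the dependence between pairs. Full proof: Section S-B.4.

Theorem 4 describes three regimes.

**Fixed $n$ and $N$.** No consistent estimator exists. Slud (2020) obtained exact nonidentifiability for infinite groups under specially constructed designs. Here it holds for finite groups under a known, standard scheme.

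**Fixed $n$ and growing $N$.** The minimax rate is $J^{-1/2}+N^{-(n-1)}$. Each additional sampled unit gains a full power of $N$.

**Growing $n$.** At a fixed $f$, root-$J$ estimation requires $n\gtrsim\log J$, and under Sampford sampling this order suffices. When $f\to0$, the threshold for both schemes has a sharp constant:
$$(n-1)\log(1/f)=\{\tfrac12+o(1)\}\log J .$$

## 4. Discussion

For the schemes studied here, the nonidentifiability of variance components is at most exponentially small. With twenty Sampford-sampled units per group and probabilities below $0.2$, the bias of (3.1) is below $10^{-13}$. Hyperparameters can then be treated by the same sandwich correction as fixed effects.

**Limitations.** The analyst needs the within-group design probabilities before calibration or nonresponse adjustment. Systematic sampling is not covered. The constants in Theorem 2 are not explicit, and its weights are given by a series. The lower bound is proved for Sampford and rejective sampling only. Theorem 3 assumes independent selection of groups. It does not claim efficiency or give intervals for individual random effects.

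**Extensions.** If a group is divided into independently sampled Sampford strata, (3.1) applies within strata and $1/(p_ip_k)$ is unbiased across them. The smallest stratum sample size then governs the bias bound. Whether randomized systematic sampling admits exponentially accurate pair weights remains open.

## References

Boistard, H., Lopuhaä, H. P., & Ruiz-Gazen, A. (2012). Approximation of rejective sampling inclusion probabilities and application to high order correlations. *Electronic Journal of Statistics, 6*, 1967–1983.

Bondesson, L., Traat, I., & Lundqvist, A. (2006). Pareto sampling versus Sampford and conditional Poisson sampling. *Scandinavian Journal of Statistics, 33*.

Brewer, K. R. W., & Donadio, M. E. (2003). The high entropy variance of the Horvitz–Thompson estimator. *Survey Methodology, 29*, 189–196.

Chen, X.-H., Dempster, A. P., & Liu, J. S. (1994). Weighted finite population sampling to maximize entropy. *Biometrika, 81*.

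Hájek, J. (1964). Asymptotic theory of rejective sampling with varying probabilities from a finite population. *Annals of Mathematical Statistics, 35*.

Hartley, H. O., & Rao, J. N. K. (1962). Sampling with unequal probabilities and without replacement. *Annals of Mathematical Statistics, 33*.

Lee, J., Williams, M. R., & Savitsky, T. D. (2026). Design effect ratios for Bayesian survey models. arXiv:2603.07791.

Lepski, O., Nemirovski, A., & Spokoiny, V. (1999). On estimation of the $L_r$ norm of a regression function. *Probability Theory and Related Fields, 113*.

Lumley, T., & Huang, X. (2023). Linear mixed models for complex survey data: Implementing and evaluating pairwise likelihood. arXiv:2307.04944.

Matei, A., & Tillé, Y. (2005). Evaluation of variance approximations and estimators in maximum entropy sampling with unequal probability and fixed sample size. *Journal of Official Statistics, 21*.

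Owen, G. (1972). Multilinear extensions of games. *Management Science, 18*.

Pfeffermann, D., Skinner, C. J., Holmes, D. J., Goldstein, H., & Rasbash, J. (1998). Weighting for unequal selection probabilities in multilevel models. *Journal of the Royal Statistical Society B, 60*.

Rabe-Hesketh, S., & Skrondal, A. (2006). Multilevel modelling of complex survey data. *Journal of the Royal Statistical Society A, 169*.

Rao, J. N. K., Verret, F., & Hidiroglou, M. A. (2013). A weighted composite likelihood approach to inference for two-level models from survey data. *Survey Methodology, 39*.

Rosén, B. (1997). On sampling with probability proportional to size. *Journal of Statistical Planning and Inference, 62*.

Sampford, M. R. (1967). On sampling without replacement with unequal probabilities of selection. *Biometrika, 54*.

Savitsky, T. D., & Williams, M. R. (2022). Pseudo Bayesian mixed models under informative sampling. *Journal of Official Statistics, 38*.

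Slud, E. V. (2020). Nonidentifiability of mixed-model parameters under informative sampling using only single-inclusion weights. *JSM Proceedings*.

Thompson, M. E., Sedransk, J., Fang, J., & Yi, G. Y. (2022). Bayesian inference for a variance component model using pairwise composite likelihood with survey data. *Survey Methodology, 48*.

Williams, M. R., & Savitsky, T. D. (2018). Bayesian pairwise estimation under dependent informative sampling. *Electronic Journal of Statistics, 12*.

Williams, M. R., & Savitsky, T. D. (2021). Uncertainty estimation for pseudo-Bayesian inference under complex sampling. *International Statistical Review, 89*.

Yi, G. Y., Rao, J. N. K., & Li, H. (2016). A weighted composite likelihood approach for analysis of survey data under two-level models. *Statistica Sinica, 26*.

---

# Supplement

## S-A. Notation and Two Identities

The constants $c,C>0$ may change from line to line. They are absolute except in Section S-B.3. Other symbols introduced inside a proof are local to it.

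Fix a pair $i,k$. The letters $t$ and $u$ range over subsets of $U\setminus\{i,k\}$ of sizes $n-2$ and $n-1$. In sums over $t$, we write $s=t\cup\{i,k\}$. Put
$$A=\sum_ur^uq(u),\qquad B=\sum_ur^u .$$

**Exchange identity.** The probabilities sum to $n$, so $q(s)=\sum_{l\notin s}p_l=\sum_{l\notin s}r_lq_l$. Hence, for every function $h$,
$$\sum_tr^tq(s)h(t)=\sum_ur^u\sum_{l\in u}q_l\,h(u\setminus l).\tag{S1}$$
The case $h=1$ is classical in the analysis of Sampford's design.

**Boundary identity.** For every finite set $v$,
$$\sum_{l\in v}q_lH(v\setminus l)=-\int_0^1\frac{d}{dx}\prod_{l\in v}(1-xq_l)\,dx=1-\prod_{l\in v}p_l.\tag{S2}$$

## S-B. Proofs

### S-B.1 Proof of Theorem 1 and Corollary 1

**Step 1: The normalizing constant.** Split the samples containing $i$ according to whether they contain $k$. Sampford's theorem and (S1) give
$$p_iZ=r_ir_kA+r_i(A+q_iB).$$
Thus $q_iq_kZ=A+q_iq_kB$. Define the positive linear functional
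$$\mathcal E[h]=\frac1{p_ip_k}\sum_tQ(s)h(t)=\frac{\sum_tr^tq(s)h(t)}{A+q_iq_kB}.\tag{S3}$$
By (S1), $\mathcal E[1]=\pi_{ik}/(p_ip_k)=A/(A+q_iq_kB)\le1$.

**Step 2: The bias.** Let $\varepsilon_{ik}=B^{-1}\sum_ur^u\prod_{l\in u}p_l$, which lies in $[0,\bar p^{\,n-1}]$. By (S1) and (S2),
$$q_iq_k\mathcal E[H]=\frac{q_iq_kB(1-\varepsilon_{ik})}{A+q_iq_kB}=(1-\varepsilon_{ik})(1-\mathcal E[1]).$$
Adding $\mathcal E[1]$ proves the formula in Theorem 1. The bounds on $h_{ik}$ follow from $0\le H\le1$.

**Step 3: The variance estimator.** Step 2 gives
$$\mathrm E\hat V=\sum_{\{i,k\}\subset U}(1-\varepsilon_{ik})(p_ip_k-\pi_{ik})\Bigl(\frac{y_i}{p_i}-\frac{y_k}{p_k}\Bigr)^2 .$$
Every term is nonnegative. Without the factors $1-\varepsilon_{ik}$, the sum is the Sen–Yates–Grundy formula for $V$. ∎

### S-B.2 Proof of Theorem 2

For $a\ge0$, define the sample and population moments
$$\xi_a=\frac1n\sum_{l\in s}p_l^a,\qquad\zeta_a=\frac1n\sum_{l\in U}p_l^{a+1}.$$
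Both are at most $\bar p^{\,a}$, and $\xi_0=\zeta_0=1$.

Let $\mathcal B_\rho$ be the Banach algebra of power series in the symbols $\xi_a,\zeta_a$, $a\ge1$. The norm of a series is obtained by taking absolute values of its coefficients and substituting $\rho^a$ for $\xi_a$ and $\zeta_a$. If $\bar p\le\rho$, evaluation at a population and sample is a homomorphism of norm one.

**Lemma S1 (Transfer).** *Let $\rho\le1/4$ and $\bar p\le\rho/4$. Suppose a real series $R\in\mathcal B_\rho$ has $\|R-1\|\le1/4$, and a scheme $P$ satisfies $|P(s)/Q(s)-R|\le\eta$ for all populations and samples. Then $P$ has pair weights with $1/4\le h_{ik}\le3$ and bias at most $(4\bar p/\rho)^{n-1}+3\eta$.*

*Proof.* Put $\kappa=\rho/4\le1/16$ and $\delta=(\bar p/\kappa)^{n-1}$. Let $\mathcal A$ be the Banach algebra of real power series in $(p_l)_{l\in s}$ that are symmetric in the variables indexed by $t$. Its norm takes absolute values of coefficients and substitutes $\kappa$ for each variable. We use the same norm for other sets of variables. In particular,
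$$\|H(v)\|\le\int_0^1\{1-x(1-\kappa)\}^{|v|}dx\le\min\Bigl\{1,\frac1{(|v|+1)(1-\kappa)}\Bigr\}.\tag{S4}$$

**Step 1: Imitating a population moment.** For $a\ge1$ we construct a linear operator $M_a$ on $\mathcal A$, independent of the population, with
$$\|M_a\|\le2\kappa^a,\qquad\bigl|\zeta_a\mathcal E[\phi]-\mathcal E[M_a\phi]\bigr|\le2\kappa^a\delta\|\phi\|.\tag{S5}$$

The part of $n\zeta_a$ contributed by $s$ is observed. For the rest, $p_l^{a+1}=r_lq_lp_l^a$ gives
$$\sum_tr^tq(s)\phi(t)\sum_{l\notin s}p_l^{a+1}=\sum_ur^u\Phi(u),$$
where
$$\Phi(u)=\sum_{l\in u}q_lp_l^a\,q\bigl((u\setminus l)\cup\{i,k\}\bigr)\phi(u\setminus l).$$
The series $\Phi$ is symmetric in $u$, and $\|\Phi\|\le n(n-1)(1+\kappa)^2\kappa^a\|\phi\|$.

Write $\Phi=\sum_{v\subseteq u}\Phi_v$. Here $\Phi_v$ collects the monomials that involve, among the variables indexed by $u$, exactly those in $v$. By symmetry, $\Phi_v$ is the same for every $u\supseteq v$, and its norm $d_{|v|}$ depends only on $|v|$. Set
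$$g(t)=\sum_{v\subseteq t}\Phi_v\,H(t\setminus v),\qquad M_a\phi=\frac1n\Bigl(\phi\sum_{l\in s}p_l^{a+1}+g\Bigr).$$
By (S4) and $\binom{n-2}{m}/(n-1-m)=\binom{n-1}{m}/(n-1)$,
$$\|g\|\le\sum_{m=0}^{n-2}\binom{n-2}{m}\frac{d_m}{(n-1-m)(1-\kappa)}\le\frac{\|\Phi\|}{(n-1)(1-\kappa)}.$$
Since $\kappa+(1+\kappa)^2/(1-\kappa)\le2$, the first bound in (S5) follows.

Applying (S2) to each set $u\setminus v$ gives
$$\Phi(u)-\sum_{l\in u}q_lg(u\setminus l)=\sum_{v\subseteq u}\Phi_v\prod_{l\in u\setminus v}p_l .$$
The right side has norm at most $\|\Phi\|$, and all its monomials have degree at least $n-1$. Its absolute value is therefore at most $\delta\|\Phi\|$. By (S1) and (S3), the error in (S5) is at most $\delta\|\Phi\|B/(nA)$. The second bound follows from $A\ge(n-1)(1-\kappa)B$.

**Step 2: Products of moments.** For a monomial $\zeta^\alpha=\zeta_{a_1}\cdots\zeta_{a_m}$, written in a fixed order, let $M^\alpha=M_{a_1}\cdots M_{a_m}$ and $|\alpha|=a_1+\dots+a_m$. Then $\|M^\alpha\|\le\rho^{|\alpha|}$. Telescoping (S5) gives
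$$\bigl|\zeta^\alpha\mathcal E[\phi]-\mathcal E[M^\alpha\phi]\bigr|\le m2^m\kappa^{|\alpha|}\delta\|\phi\|\le\rho^{|\alpha|}\delta\|\phi\|.$$
Expand $R-1=\sum_\alpha R_\alpha(\xi)\zeta^\alpha$ and define $\mathcal K\phi=\sum_\alpha M^\alpha(R_\alpha\phi)$. Since $\xi_a$ has norm $\kappa^a$ in $\mathcal A$,
$$\|\mathcal K\|\le\tfrac14,\qquad\bigl|\mathcal E[R\phi]-\mathcal E[\phi+\mathcal K\phi]\bigr|\le\tfrac14\delta\|\phi\|.$$

**Step 3: Inversion.** Let $h_0=1+q_iq_kH(t)$ and $h=\sum_{m\ge0}(-\mathcal K)^mh_0$, so that $h+\mathcal Kh=h_0$. We have $\|h_0\|\le9/4$, and hence $\|h-h_0\|\le3/4$ and $\|h\|\le3$. The values of $h_0$ lie in $[1,2]$, so those of $h$ lie in $[1/4,3]$.

The expectation in Definition 1 equals $\mathcal E[hP/Q]$. It is within $3\eta$ of $\mathcal E[Rh]$, which is within $3\delta/4$ of $\mathcal E[h_0]$. By Theorem 1, $|\mathcal E[h_0]-1|\le\bar p^{\,n-1}\le\delta/16$. ∎

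**Lemma S2 (Likelihood ratios).** *There are $\rho_0,c>0$ such that, for all $\rho\le\rho_0$, $\bar p\le\rho/4$, and $n\ge2$, the hypothesis of Lemma S1 holds. One can take $\eta=0$ for rejective and maximum entropy sampling, and $\eta=e^{-cn/\rho}$ for Pareto sampling.*

*Proof.* We allow complex coefficients and adjoin a variable $p$ of norm $\rho$. The symbol $O(x)$ denotes a series of norm at most $Cx$.

For $g=\sum_ag_ap^a$, put $\langle g\rangle=\sum_ag_a\zeta_a$. This map does not increase norms, and $\langle g\rangle$ evaluates to $n^{-1}\sum_Up_lg(p_l)$. Let $\Pi(s)=r^s\prod_Uq_l$ be the Poisson sampling probability, and let $c_n=e^{-n}n^n/n!\asymp n^{-1/2}$.

**Step 1: Fourier estimates.** As in Hájek (1964), we invert the generating function of the Poisson sample size. For $\rho|z-1|\le1/2$,
$$G(z):=\prod_{l\in U}\{1+p_l(z-1)\}=e^{n(z-1)+nD(z)},$$
where
$$D(z)=\sum_{a\ge1}\frac{(-1)^a\zeta_a(z-1)^{a+1}}{a+1},\qquad\|D(z)\|\le\rho|z-1|^2 .$$
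On the unit circle, $|e^{n(z-1)}|=e^{-n|z-1|^2/2}$. Hence, for $\rho\le1/4$,
$$\|G(z)\|\le e^{-n|z-1|^2/4},\qquad\|G(z)-e^{n(z-1)}\|\le n\rho|z-1|^2e^{-n|z-1|^2/4}.$$

Let $I[g]$ be $c_n^{-1}$ times the average of $G(z)g(z)z^{-n}$ over the unit circle. The coefficients of $z^n$ and $z^{n-1}$ in $e^{n(z-1)}$ both equal $c_n$. Integrating the last bounds gives
$$I[1]=1+O(\rho),\qquad I[z]=1+O(\rho),\tag{S6}$$
and, for $m=0,1,2$,
$$\|g(z)\|\le\epsilon|z-1|^m\text{ on the circle}\ \Longrightarrow\ I[g]=O(\epsilon n^{-m/2}).\tag{S7}$$

**Step 2: Sampford and rejective sampling.** By (S6) and (S7),
$$\sum_{|s|=n}\Pi(s)q(s)=nc_nI\Bigl[\Bigl\langle\frac{(1-p)z}{1+p(z-1)}\Bigr\rangle\Bigr]=nc_n\{1+O(\rho)\}.$$
Also $q(s)=n(1-\xi_1)$. Thus $\Pi(s)/\{c_nQ(s)\}$ is the value of a real series $1+O(\rho)$. It suffices to prove the same for $c_nP(s)/\Pi(s)$, up to an error $\eta/2$. For rejective sampling, this ratio is exactly $1/I[1]$.

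**Step 3: Maximum entropy sampling.** We seek parameters $\lambda_l=r_le^{\omega(p_l)/n}$, where $\omega$ is a series in $p$ and the $\zeta_a$. Let $c_0$ be a small absolute constant. For $\|\omega\|<c_0$ and $|z|=1$, define
$$F(z)=\exp\Bigl\langle\frac np\log\Bigl\{1+\frac{pz(e^{\omega/n}-1)}{1+p(z-1)}\Bigr\}\Bigr\rangle,$$
$$\gamma(z)=\frac1{1+\vartheta(z-1)},\qquad\vartheta=\frac{pe^{\omega/n}}{1+p(e^{\omega/n}-1)} .$$
Then $F=1+O(\|\omega\|)$ and $\gamma=1+O(\rho|z-1|)$.

The product $GF$ evaluates to $\prod_U(q_l+p_le^{\omega(p_l)/n}z)$. Multiplying by $\gamma$ at $p=p_l$ removes the factor of unit $l$, up to a constant. Under the design proportional to $\lambda^s$, the inclusion odds of unit $l$ are therefore
$$\lambda_l\,I[zF\gamma]/I[F\gamma],\quad\text{evaluated at }p=p_l.\tag{S8}$$

Define
$$T(\omega)=-n\log\frac{I[zF\gamma]\,I[F]}{I[F\gamma]\,I[zF]} .$$
Each of the four factors is $1+O(\rho+c_0)$, so it is invertible. The numerator minus the denominator is
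$$I[(z-1)(\gamma-1)F]\,I[F]-I[(\gamma-1)F]\,I[(z-1)F],$$
which is $O(\rho/n)$ by (S7). Thus $T$ is holomorphic on $\|\omega\|<c_0$ and has norm at most $C\rho$ there.

By Cauchy's estimate, $T$ is a contraction of the ball $\|\omega\|\le c_0/2$ when $\rho_0$ is small. It preserves real series, by the symmetry $z\mapsto\bar z$. It therefore has a real fixed point $\omega=\sum_a\omega_ap^a=O(\rho)$.

At the fixed point, the odds (S8) equal $r_l$ times $I[zF]/I[F]$, a factor common to all units. The inclusion probabilities increase with this factor and sum to $n=\sum p_l$. So the factor is one, and the design is the maximum entropy design. Finally,
$$c_nP(s)/\Pi(s)=\exp\Bigl(\sum_a\omega_a\xi_a\Bigr)\Big/I[F]=1+O(\rho).$$

**Step 4: Pareto sampling.** Conditioning on the largest ranking variable in the sample gives the formula of Bondesson et al. (2006):
$$\frac{c_nP(s)}{\Pi(s)}=nc_n\int_0^\infty\frac{x^{n-1}Y(x)}{G(x)}\,dx,\qquad Y(x)=\frac1n\sum_{l\in s}\frac{q_l}{1+p_l(x-1)}.$$
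Split the integral at $x_*=1/(8\rho)\ge2$. Put $\Lambda(x)=x-1-\log x$, which is at least $(x-1)^2/\{2\max(x,1)\}$.

Below $x_*$, the integrand is $\Gamma_n(x)e^{-nD(x)}Y(x)$. Here $\Gamma_n(x)=nc_nx^{-1}e^{-n\Lambda(x)}$ is the gamma density with shape and rate $n$. On this range $\|D(x)\|\le\Lambda(x)/4$ and $\|Y(x)-1\|\le2\rho x$. Hence
$$\|e^{-nD(x)}Y(x)-1\|\le C\rho\{n(x-1)^2+x\}e^{n\Lambda(x)/4}.$$
By Stirling's formula, $\Gamma_ne^{n\Lambda/4}\le C\Gamma_{3n/4}$, and $\Gamma_{3n/4}$ has mean one and variance $4/(3n)$. By Markov's inequality, $\Gamma_n$ has mass at most $8\rho$ beyond $x_*$. The integral below $x_*$ is therefore a real series $1+O(\rho)$.

Above $x_*$, we bound numerical values. We have $0\le Y\le1$. Concavity of $p\mapsto\log\{1+p(x-1)\}$ gives $G(x)\ge(1+\rho x/2)^{n/\rho}$. Substituting $y=1+\rho x/2$ bounds this part by
$$n(2/\rho)^n\int_{17/16}^\infty y^{\,n-1-n/\rho}\,dy\le\tfrac12e^{-cn/\rho}$$
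when $\rho_0$ is small. ∎

To prove Theorem 2, combine the two lemmas. Take $\rho=\rho_0$ for rejective and maximum entropy sampling. For Pareto sampling, take $\rho=c/\log(1/\bar p)$, so that $\eta=\bar p^{\,n}$. In both cases $4\bar p\le\rho\le\rho_0$ when $p_0$ is small. ∎

### S-B.3 Proof of Theorem 3

**Conditions used.** (C2) and (C3) enter in Step 1, (C1) in Steps 2–4, and (3.2) in Step 3.

**Step 1: Weighted averages.** Let $T_j(g)$ denote $L_j$ with $\ell_\psi$ replaced by a symmetric kernel $g$. Its weights are nonnegative. Their sum is at most
$$K\cdot3\Bigl(\frac{KN_j}{n_j}\Bigr)^2\binom{n_j}{2}\Big/\binom{N_j}{2}\le3K^3 .$$
Conditioning on the group's records and probabilities gives $|\mathrm ET_j(g)-\mathrm Eg|\le b_J\mathrm E|g|$. Jensen's inequality then gives $\mathrm E|T_j(g)|^m\le C\,\mathrm E|g|^m$ for $1\le m\le4$. Put $\epsilon_J=J^{-1/2}+b_J$. For every square-integrable $g$,
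$$J^{-1}\sum_jT_j(g)=\mathrm Eg+O_P(\epsilon_J).\tag{S9}$$

**Step 2: The estimator.** Apply (S9) on finite nets of the parameter set, using the envelope to bound Lipschitz constants. Then $L/J$ and its first two derivatives converge uniformly in probability to those of $\mathrm E\ell_\psi$. Thus $\hat\psi$ is consistent.

Let $U_j=\nabla L_j(\psi_0)$, with average $\bar U$. By (S9), $\bar U=O_P(\epsilon_J)$ and $-\nabla^2L(\psi_0)/J=\mathcal H+O_P(\epsilon_J)$. Taylor's theorem gives
$$\hat\psi-\psi_0=\mathcal H^{-1}\bar U+O_P(\epsilon_J^2).$$
This proves the rate.

**Step 3: The sandwich.** Let $\mathcal J=\mathrm{Var}\,U_1$ and $\Omega=\mathcal H^{-1}\mathcal J\mathcal H^{-1}/J$. Since $v_J$ is bounded above, (3.2) implies
$$b_J+\epsilon_J^2=o\{(v_J/J)^{1/2}\},\qquad\epsilon_J=o(v_J).$$
The first relation makes $\mathrm E\bar U$ and the Taylor remainder negligible. The Lyapunov ratio of the standardized scores is $O(J^{-1/2}v_J^{-3/2})\to0$. Hence $\Omega^{-1/2}(\hat\psi-\psi_0)$ converges in law to $N(0,I)$.

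The fourth-moment bound and the envelope give $J\hat\Omega=J\Omega+O_P(\epsilon_J)$. By the second relation, $\Omega^{-1/2}\hat\Omega\,\Omega^{-1/2}\to I$ in probability.

**Step 4: The posterior.** By Step 2, with probability tending to one,
$$L(\psi)-L(\hat\psi)\le-cJ\|\psi-\hat\psi\|^2$$
on the whole parameter set. Also, $L(\hat\psi+x/\sqrt J)-L(\hat\psi)\to-x^\top\mathcal Hx/2$ in probability, uniformly on compact sets.

By dominated convergence, the posterior of $\sqrt J(\psi-\hat\psi)$ converges to $N(0,\mathcal H^{-1})$ in total variation and in its first two moments. Hence the posterior of
$$\hat\Omega^{-1/2}(\psi^*-\hat\psi)=\hat\Sigma^{-1/2}(\psi-\hat\psi)$$
converges to $N(0,I)$. The posterior $\alpha$-quantile of $a^\top\psi^*$ is thus $a^\top\hat\psi+\{z_\alpha+o_P(1)\}(a^\top\hat\Omega a)^{1/2}$, where $z_\alpha$ is the normal quantile. Step 3 gives the coverage. ∎

### S-B.4 Proof of Theorem 4

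Step 1 proves the upper bound. Steps 2–6 construct the two indistinguishable models, using moment matching in the tradition of Lepski et al. (1999).

**Step 1: The upper bound.** Let $X\sim N(0,1)$, $g=\mathrm{expit}(\beta_0+\sigma X)$, and $g'=g(1-g)$. The map $(\beta_0,\sigma)\mapsto(\mathrm Eg,\mathrm Eg^2)$ has Jacobian
$$2(\mathrm Eg')^2\,\mathrm{Cov}_*(X,g)>0,$$
where the covariance is under the law tilted by $g'$.

The first coordinate increases from $0$ to $1$ with $\beta_0$. Each of its level sets is therefore a graph over $\sigma$, along which the second coordinate increases strictly. So the map is injective, and its inverse is Lipschitz on the image of the compact parameter set.

Estimate the two coordinates by averaging $T_j$ over groups, with kernels $(y+y')/2$ and $yy'$. These statistics lie in $[0,12]$, and their bias is at most the bias $b$ of the pair weights. The minimum-distance estimator has risk at most $C(J^{-1/2}+b)$. Theorems 1 and 2, with $\bar p=3f/2$, give the upper bounds. For rejective sampling with $3f/2>p_0$, the bound is trivial once $C$ is large.

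**Step 2: A finite difference of the normalizing constant.** Consider a population with $m$ probabilities equal to $3f/2$, another $m$ equal to $f/2$, and the rest equal to $f$. Denote the corresponding odds by $r_+,r_-,r_0$. The elementary symmetric polynomials $e_a$ of the odds satisfy
$$\sum_ae_az^a=(1+r_0z)^N\varphi(z)^m,$$
where
$$\varphi(z)=\frac{(1+r_+z)(1+r_-z)}{(1+r_0z)^2}=1+\gamma z-\frac{(1+2f)\gamma}{2(1-f)}z^2+\cdots$$
and $\gamma=r_++r_--2r_0\ge f^2/2$.

Under both schemes, the probability of $s$ is a function of $(p_l)_{l\in s}$ divided by a normalizing constant $Z(m)$. For rejective sampling, $Z=e_n$. For Sampford sampling, put $Z_a=\sum_{|v|=a}r^vq(v)$. The argument for (S1) gives $Z_{a+1}=Z_a+(n-a)e_a$, so $Z=Z_n=\sum_{a<n}(n-a)e_a$. In both cases $Z\le n\prod_U(1+r_l)\le ne^{2n}$.

Let $d=\lfloor(N-2)/\{4(n-1)\}\rfloor$. Then $d\ge1$ and $d\ge N/(8n)$, so $d\gamma\ge f/16$. Let $\nabla$ be the $(n-1)$th forward difference in $m$, with step $d$, at $m=0$. Then
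$$\nabla\sum_ae_az^a=(1+r_0z)^N\{\varphi(z)^d-1\}^{n-1}.$$
For Sampford sampling, this gives $\nabla Z=(d\gamma)^{n-1}$. For rejective sampling, since $f\le1/4$,
$$\nabla Z=(d\gamma)^{n-1}\Bigl[\frac n{1-f}+(n-1)\Bigl\{\frac{(d-1)\gamma}2-\frac{1+2f}{2(1-f)}\Bigr\}\Bigr]\ge(d\gamma)^{n-1}.$$

For $\nu=0,\dots,n-1$, put $\omega_\nu=(-1)^{n-1-\nu}\binom{n-1}{\nu}Z(\nu d)/\nabla Z$. Then, for every polynomial $F$ of degree at most $n-2$,
$$\sum_\nu\omega_\nu=1,\qquad\sum_\nu|\omega_\nu|\le(C/f)^{n-1},\qquad\sum_\nu\omega_\nu\frac{F(\nu d)}{Z(\nu d)}=0.\tag{S10}$$

**Step 3: Informative mechanisms.** Let $x_1,x_2\in\mathcal I=[1/3,2/3]$. Color the units red or blue independently, with equal probabilities. Draw the responses independently, from $\mathrm{Bern}(x_1)$ for red units and $\mathrm{Bern}(x_2)$ for blue units.

Let $E$ be the event that at least $(N-2)/2$ units are blue, and let $m\le(n-1)d$. On $E$, give probability $3f/2$ to $m$ blue units and $f/2$ to $m$ other blue units, chosen uniformly at random. Give $f$ to all remaining units.

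Let $\Lambda_{x_1,x_2,m}$ be the resulting law of $(y,p)$, restricted to $E$. Its $y$-marginal is exchangeable and does not depend on $m$. This marginal is bounded above by $\mathrm{Bern}\{(x_1+x_2)/2\}^{\otimes N}$.

**Step 4: Matching moments.** Take $\beta_0=0$ and $0<\delta\le1$. Let $P_0$ and $P_1$ be the laws of $y\in\{0,1\}^N$ under $\sigma=1$ and $\sigma=1+\delta$. Put
$$\Delta_a=\int y_1\cdots y_a\,d(P_1-P_0).$$
Then $\Delta_0=0$, and $\Delta_1=0$ by symmetry. Differentiating in $\sigma$ and using $ag^a(1-g)\le1$ gives $|\Delta_a|\le\delta$.

For $2\le a\le n$, let $\tau_a$ be the probability that units $1,2$ are red, units $3,\dots,a$ are blue, and $E$ occurs. Given these colors, $E$ holds if at least half of the other units are blue. So $\tau_a\ge2^{-a-1}$.

Choose polynomials $\phi$ and $\chi$ with
$$\int_{\mathcal I}x^a\phi(x)\,dx=1\{a=2\}\quad(0\le a\le n),$$
$$\int_{\mathcal I}x^{a-2}\chi(x)\,dx=\frac{\Delta_a}{\binom a2\tau_a}\quad(2\le a\le n).$$
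The orthonormal Legendre polynomials on $\mathcal I$ of degree at most $n$ have coefficients and supremum norms at most $C^n$. Expanding in them, we can take $\|\phi\|_\infty\le C^n$ and $\|\chi\|_\infty\le C^n\delta$.

Define a signed measure on $(y,p)$ by
$$D=\sum_\nu\omega_\nu\iint_{\mathcal I^2}\phi(x_1)\chi(x_2)\,\Lambda_{x_1,x_2,\nu d}\,dx_1\,dx_2,$$
and let $D_y$ be its $y$-marginal. Consider $\int y_1\cdots y_a\,dD_y$ for $a\le n$. Integration against $\phi$ retains only the colorings with exactly two red units among the first $a$. Since $\sum\omega_\nu=1$, the integral equals $\Delta_a$. By exchangeability, $D_y$ and $P_1-P_0$ have the same marginal on every set of $n$ units.

**Step 5: The sample cannot detect $D$.** Fix a coloring in $E$ with $N'$ blue units, a sample $s$, and values $(y_l,p_l)_{l\in s}$. Given the colors, $y$ and $p$ are independent. The probability of this observation is therefore a product of three factors:

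- the probability of $(y_l)_{l\in s}$, whose degree in $x_1$ is the number of red units in $s$;
- the probability of $(p_l)_{l\in s}$;
- a function of $(p_l)_{l\in s}$, divided by $Z(m)$.

The second factor vanishes unless all red units in $s$ have $p_l=f$. In that case it equals
$$\frac{(m)_{n_+}(m)_{n_-}(N'-2m)_{n_0}}{(N')_{n_++n_-+n_0}}$$
in falling factorials, where $n_+,n_-,n_0$ count the three kinds of blue units in $s$. Its degree in $m$ is the number of blue units in $s$.

If $s$ has at most one red unit, integration against $\phi$ gives zero. Otherwise $s$ has at most $n-2$ blue units, and (S10) gives zero. Thus $D$ induces the zero measure on the observed data.

**Step 6: Two probability models.** Write $D=D^+-D^-$ for the Jordan decomposition. Steps 2–4 give
$$D_y^\pm\le\delta\,(C/f)^{n-1}\int_{\mathcal I}\mathrm{Bern}(x)^{\otimes N}dx .$$
For $\sigma\in[1,2]$, the density of $\mathrm{expit}(\sigma X)$ is bounded below on $\mathcal I$. With $\delta=(cf)^{n-1}$ and $c$ small, both $D_y^+$ and $D_y^-$ are therefore bounded above by both $P_0$ and $P_1$.

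Let $\mathbf e$ be the point mass at $p=(f,\dots,f)$. Define
$$\Gamma_1=D^++(P_1-D_y^+)\otimes\mathbf e,\qquad\Gamma_0=D^-+(P_0-D_y^-)\otimes\mathbf e .$$
These are probability laws with $y$-marginals $P_1$ and $P_0$. Their conditional laws of $p$ given $y$ are admissible mechanisms. Their difference is
$$\Gamma_1-\Gamma_0=D+(P_1-P_0-D_y)\otimes\mathbf e .$$
The first term induces zero on the observed data by Step 5. Under $\mathbf e$, both schemes are simple random sampling, so the second term induces zero by Step 4. The observed laws are identical for every $J$. Hence $\mathcal R\ge\delta/2$.

**Step 7: The parametric term.** Use equal probabilities, and compare $\sigma=1$ with $\sigma=1+J^{-1/2}$. The laws of $(\theta_1,\dots,\theta_J)$ have bounded Kullback–Leibler divergence, and so do the laws of the data. Le Cam's two-point bound gives $\mathcal R\ge cJ^{-1/2}$. Averaging this with the bound in Step 6 completes the proof. ∎
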